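\documentclass[reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\D{\mathrm{D}}
\def\Cset{\mathbb{C}}
\def\Qset{\mathbb{Q}}
\def\Rset{\mathbb{R}}
\def\Tset{\mathbb{T}}
\def\Zset{\mathbb{Z}}
\def\B{\mathscr{B}}
\def\F{\mathscr{F}}
\def\I{\mathscr{I}}
\def\K{\mathscr{K}}
\def\P{\mathscr{P}}
\def\T{\mathscr{T}}
\def\one{\mathbf{1}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Integrability of Nearly Integrable Systems]{Integrability of Nearly Integrable Dynamical Systems: A Criterion, and Obstructions at Fixed Parameter Values}
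\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real-analytic perturbations of Bogoyavlenskij-integrable systems near a compact regular level set. Assuming only that the frequencies are not identically resonant, we prove that the perturbed family is integrable near some torus if and only if its angles can be eliminated near some torus by a convergent averaging transformation. The number of commutative vector fields is arbitrary, and they may degenerate when the small parameter vanishes. This removes the periodicity and rank assumptions from the nonintegrability theorem of Motonaga and Yagasaki and settles the case that they left open. We then drop the requirement that the first integrals and vector fields depend regularly on the parameter. For systems with twist and without drift, including nondegenerate Hamiltonian ones in any dimension, a somewhere dense Poincar\'e set implies nonintegrability for all but countably many small parameter values. Examples show that any countable set of exceptions can occur and that none of the three hypotheses can be omitted.
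\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e \cite{P92} discovered that resonances generally prevent a perturbed integrable Hamiltonian system from having additional first integrals that are analytic in the state variables and the small parameter. Kozlov \cite{K96} extended the argument to systems
\begin{equation}\label{eqn:sys}
\dot I=\epsilon h(I,\theta;\epsilon),\quad
\dot\theta=\omega(I)+\epsilon g(I,\theta;\epsilon),\quad
x=(I,\theta)\in U\times\Tset^q,
\end{equation}
which need not be Hamiltonian. Here $U\subset\Rset^\ell$ is a domain, $\Tset^q=(\Rset/2\pi\Zset)^q$, and the right-hand sides are real-analytic near $U\times\Tset^q\times\{0\}$. We denote the vector field by $X_\epsilon=X^0+O(\epsilon)$, put $n=\ell+q$, and write $\hat h_r(I)$ and $\hat g_r(I)$, $r\in\Zset^q$, for the Fourier coefficients of $h$ and $g$ at $\epsilon=0$. Kozlov's nondegeneracy condition is the following:
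\begin{enumerate}
\item[\bf(K)] $r\cdot\omega(I)\not\equiv0$ for every $r\in\Zset^q\setminus\{0\}$.
\end{enumerate}
A subset of a domain $W$ is a \emph{key set} for $C^\omega(W)$ if no nonzero analytic function on $W$ vanishes on it. For general vector fields one uses the following notion of integrability \cite{B98}, which contains that of Liouville.

\begin{dfn}[Bogoyavlenskij]\label{dfn:B}
A vector field $X$ on a connected $n$-dimensional manifold is \emph{analytically} (resp.\ \emph{meromorphically}) \emph{integrable} if, for some $p\in\{1,\dots,n\}$ and $s=n-p$, there are real-analytic (resp.\ real-meromorphic) vector fields $Z_1=X,Z_2,\dots,Z_p$ and functions $G_1,\dots,G_s$ such that
\begin{equation}\label{eqn:B}
[Z_i,Z_j]=0,\quad Z_iG_j=0,\quad
Z_1\wedge\dots\wedge Z_p\not\equiv0,\quad
dG_1\wedge\dots\wedge dG_s\not\equiv0.
\end{equation}
\end{dfn}

Near a compact connected regular level set of the first integrals on which the vector fields are independent, an analytically integrable system has action-angle coordinates \cite{B98,Z18}. So all its analytic perturbations take the form \eqref{eqn:sys} there. In these coordinates the nonintegrability theorem of \cite{MY} (Theorem~2.4 in the arXiv version, whose numbering we use) reads as follows.

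\begin{thm}[Motonaga and Yagasaki]\label{thm:MY}
Suppose that (K) holds and that $\rank\D\omega=\ell$ at some point. Suppose also that, for all $I$ in a key set for $C^\omega(U)$, the unperturbed motion is periodic with a period $T^I$ and
\begin{equation}\label{eqn:I}
\I^I(\tau)=\int_0^{T^I}h(I,\omega(I)t+\tau;0)\,dt
=T^I\sum_{r\cdot\omega(I)=0}\hat h_r(I)e^{ir\cdot\tau}
\end{equation}
is not constant. Then \eqref{eqn:sys} is not analytically integrable in such a way that $Z_j$ and $G_j$ depend analytically on $\epsilon$ and $Z_1\wedge\dots\wedge Z_p\not\equiv0$ at $\epsilon=0$.
\end{thm}

Recently Gidea and Motonaga \cite{GM} removed the periodicity assumption and obtained sharp bounds on the numbers of surviving first integrals and commutative vector fields. Their theorem on vector fields keeps the rank condition, which forces $\ell\le q$, and the independence near $\epsilon=0$. The latter is a real restriction: the commuting fields $\epsilon\partial_I+I\partial_\theta$ and $\partial_\theta$ are independent only for $\epsilon\ne0$. Integrability of this kind, with $p>q$, is left open in Remark~2.5(ii) of \cite{MY}. Related criteria are found in \cite{M24} and, for complexified systems, in \cite{Y22}. All these results, like Poincar\'e's, concern first integrals and vector fields that depend regularly on $\epsilon$. They do not say whether an individual system $X_\epsilon$ is integrable.

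In this paper we treat both restrictions. We first show that, under (K) alone, integrability of the family \eqref{eqn:sys}, with any $p$ and any degeneration at $\epsilon=0$, is locally equivalent to convergence of the averaging method (Theorem~\ref{thm:crit}). This yields Theorem~\ref{thm:MY} without the rank, periodicity and independence assumptions. It also shows that one resonance is enough when the averaged flow crosses it (Theorem~\ref{thm:obs}). We then prove nonintegrability of the individual systems $X_\epsilon$ for all but countably many small $\epsilon$ (Theorem~\ref{thm:fix}). The same assertion for all small $\epsilon\ne0$ is false, even for Hamiltonians $H_0+\epsilon H_1$ (Proposition~\ref{prop:sharp}).

Several of our tools have a history. Zung \cite{Z02,Z05} deduced convergence of normalizations at an equilibrium from integrability by constructing torus actions, and Theorem~\ref{thm:crit} is an analogue of his results for averaging. For Theorem~\ref{thm:fix} we use Moser's modifying terms \cite{M67} with complex frequencies. Complex frequencies go back to Arnold \cite{A61}; see \cite{CMS} for twist maps, and \cite{Kr} for the use of complex KAM domains in proving divergence. The closest results on exceptional parameters known to us are the following. P\'erez-Marco \cite{PM} proved dichotomies for Birkhoff normalization in polynomial families, with polar exceptional sets. Arnaud, Massetti and Sorrentino \cite{AMS} and Fierobe and Sorrentino \cite{FS} proved, for analytic families of twist maps, that a periodic invariant graph with a given rotation vector exists either for all parameters or for a discrete set of them. Our argument needs neither polynomial dependence, nor convexity, nor a symplectic structure.

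The main results are stated in Section~2 and proved in Section~3. Sections~4 and~5 specialize them to Hamiltonian systems and to the setting of the subharmonic Melnikov method. Section~6 contains two applications and the counterexamples. The KAM statement that we need is proved in Appendix~A.

\section{Main Results}

Let $W\subset U$ be a domain. A function or tensor field depending on $\epsilon$ is called \emph{analytic over $W$} if it is real-analytic in $(x,\epsilon)$ near $W\times\Tset^q\times\{0\}$. It is \emph{meromorphic over $W$} if it is the quotient of such an object by a nonzero function analytic over $W$. ``Over $I_0$'' means over some neighborhood of $I_0$. The differential $d$ never acts on $\epsilon$.

\begin{dfn}\label{dfn:main}\
\begin{enumerate}
\item[\rm(i)] The family \eqref{eqn:sys} is \emph{analytically} (resp.\ \emph{meromorphically}) \emph{integrable over $W$} if, for some $p$, there are $Z_1=X_\epsilon,Z_2,\dots,Z_p$ and $G_1,\dots,G_{n-p}$, analytic (resp.\ meromorphic) over $W$, that satisfy \eqref{eqn:B}. The two wedge products may vanish identically at $\epsilon=0$.
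\item[\rm(ii)] The family \eqref{eqn:sys} is \emph{averageable} at $I_0$ if a change of variables $(J,\phi)=(I,\theta)+O(\epsilon)$, analytic over $I_0$, transforms it into
\begin{equation}\label{eqn:av}
\dot J=\epsilon a(J;\epsilon),\quad\dot\phi=b(J;\epsilon).
\end{equation}
\end{enumerate}
\end{dfn}

Let $\Sigma$ be the set of points at which \eqref{eqn:sys} is not averageable. It is closed in $U$. Our first main result is the following.

\begin{thm}\label{thm:crit}
Suppose that (K) holds.
\begin{enumerate}
\item[\rm(i)] If \eqref{eqn:sys} is meromorphically integrable over $W$, then $\Sigma\cap W$ lies in the zero set of a nonzero analytic function $\Delta$ on $W$. If it is analytically integrable over $W$, then $\Delta$ can be chosen so that its zero set is invariant under the local flow of
\begin{equation}\label{eqn:av1}
\dot I=\hat h_0(I),\quad I\in W.
\end{equation}
\item[\rm(ii)] If $I_0\notin\Sigma$, then every neighborhood of $I_0$ contains a domain over which \eqref{eqn:sys} is analytically integrable with $p=q$ or $p=q+1$.
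\end{enumerate}
In particular, \eqref{eqn:sys} is integrable over some domain if and only if $\Sigma\ne U$.
\end{thm}

If $(J,\phi)=(I,\theta)+\epsilon(v,w)+O(\epsilon^2)$ transforms \eqref{eqn:sys} into \eqref{eqn:av}, then the first-order terms give $a(\cdot\,;0)=\hat h_0$ and
\begin{equation}\label{eqn:hom}
\omega\cdot\partial_\theta v=\hat h_0-h|_{\epsilon=0},\quad
\omega\cdot\partial_\theta w=\hat g_0-g|_{\epsilon=0}+\D\omega\,(v-\langle v\rangle),
\end{equation}
where $\langle\cdot\rangle$ is the mean over the angles. We define the \emph{Poincar\'e set} $\P$ as the set of $I_0\in U$ such that \eqref{eqn:hom} has no analytic solution near $\{I_0\}\times\Tset^q$. Thus $\P\subset\Sigma$, and $I_0\in\P$ whenever
\begin{equation}\label{eqn:res}
r\cdot\omega(I_0)=0\quad\text{and}\quad\hat h_r(I_0)\ne0
\quad\text{for some }r\in\Zset^q\setminus\{0\}.
\end{equation}

\begin{thm}\label{thm:obs}
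Suppose that (K) holds.
\begin{enumerate}
\item[\rm(i)] If $\P\cap W$ is a key set for $C^\omega(W)$, then \eqref{eqn:sys} is not meromorphically integrable over $W$.
\item[\rm(ii)] If the union of the orbits of \eqref{eqn:av1} that meet $\P$ is a key set for $C^\omega(W)$, then \eqref{eqn:sys} is not analytically integrable over $W$.
\item[\rm(iii)] If \eqref{eqn:res} holds with $r\cdot\D\omega(I_0)\hat h_0(I_0)\ne0$, then \eqref{eqn:sys} is not analytically integrable over any neighborhood of $I_0$.
\end{enumerate}
\end{thm}

\begin{rmk}
By \eqref{eqn:I} and \eqref{eqn:res}, part~(i) contains Theorem~\ref{thm:MY}. Moreover, if $I\notin\P$, then the $\tau$-derivative of $\int_0^Th(I,\omega(I)t+\tau;0)\,dt$ is bounded in $T$, by \eqref{eqn:hom}. Hence $\P$ also contains the sets $\mathscr{Q}'_{s'}$ that obstruct commutative vector fields in \cite{GM}. Our results concern integrability, and do not replace the bounds of \cite{MY,GM} on the numbers of first integrals and vector fields.
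\end{rmk}

We turn to fixed values of $\epsilon$ and make two assumptions. Let $\F_c$ be the ring of formal power series in $(I-c,\epsilon)$ with coefficients analytic on $\Tset^q$.
\begin{enumerate}
\item[\bf(B1)] (Twist) The $q\times(\ell+1)$ matrix $(\omega(I),\D\omega(I))$ has rank $q$ for some $I\in U$.
\item[\bf(B2)] (No drift) For almost every $c\in U$ there is $J=I+O(\epsilon)$ in $\F_c^\ell$ with $X_\epsilon J=0$.
\end{enumerate}
Assumption (B1) implies (K). For Hamiltonian systems it follows from either Kolmogorov or isoenergetic nondegeneracy. Assumption (B2) is purely formal, and under (B1) it is automatic for Hamiltonian and reversible systems (Lemma~\ref{lem:B2}).

\begin{thm}\label{thm:fix}
Suppose that (B1) and (B2) hold, and let $W$ be a domain with compact closure in $U$. Then there is $\epsilon_0>0$ with the following property. If the set
\[
E=\{\epsilon\in(-\epsilon_0,\epsilon_0)\mid X_\epsilon\text{ is meromorphically integrable on }W\times\Tset^q\}
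\]
is uncountable, then \eqref{eqn:sys} is averageable at some point of $W$. In particular, if $\P$ is dense in $W$, then $E$ is at most countable.
\end{thm}

\begin{rmk}
No relation is assumed between the first integrals and vector fields for different $\epsilon\in E$, and $p$ may vary. By Theorems~\ref{thm:crit} and~\ref{thm:fix}, the following are equivalent under (B1) and (B2):
\begin{enumerate}
\item[(a)] for some $W$, every neighborhood of $0$ contains uncountably many $\epsilon$ for which $X_\epsilon$ is meromorphically integrable on $W\times\Tset^q$;
\item[(b)] the family is analytically integrable over some domain;
\item[(c)] $\Sigma\ne U$.
\end{enumerate}
\end{rmk}

\section{Proofs of the Main Theorems}

\subsection{Proofs of Theorems~\ref{thm:crit} and~\ref{thm:obs}}
We assume (K). A tensor field is called \emph{invariant} if its Lie derivative along $X_\epsilon$ vanishes. It is called \emph{Laurent} over $W$ if it becomes analytic over $W$ after multiplication by a power of $\epsilon$. If $\Lambda=\epsilon^m(\Lambda^0+O(\epsilon))$ with $\Lambda^0\not\equiv0$, we write $\lc\Lambda=\Lambda^0$. We start with a form of a known property of Liouville tori (cf.\ \cite{Z18}).

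\begin{lem}\label{lem:lc}
If $\Lambda\not\equiv0$ is invariant and Laurent over $W$, then the components of $\lc\Lambda$ do not depend on $\theta$.
\end{lem}

\begin{proof}
The Lie derivative of $\lc\Lambda$ along $X^0$ vanishes. On components this Lie derivative is $\omega(I)\cdot\partial_\theta+N(I)$, where the matrix $N(I)$ is induced by $\D X^0$ and is nilpotent because $\D X^0$ is. So the $r$th Fourier coefficient of $\lc\Lambda$ vanishes where $r\cdot\omega(I)\ne0$. For $r\ne0$ this set is dense.
\end{proof}

\begin{lem}\label{lem:mer}
Let $\Lambda$ be an invariant function or vector field such that $Q\not\equiv0$ and $Q\Lambda$ are analytic over $I_0$. If $(\lc Q)(I_0,\cdot)\not\equiv0$, then $\Lambda$ is Laurent over $I_0$.
\end{lem}

\begin{proof}
Moving a power of $\epsilon$ from $Q$ to $\Lambda$, we may assume that $\lc Q=Q|_{\epsilon=0}$. Extend everything to a complex domain $|I-I_0|,|\Imag\theta|,|\epsilon|<\delta$. The polar set $S$ of $\Lambda$ is empty or a hypersurface. It lies in $Q^{-1}(0)$, and it is invariant under the local flow, which preserves $\Lambda$.

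Suppose that $(I_0,\theta_0,0)\in S$. Choose a complex line through $\theta_0$ on which $Q(I_0,\cdot\,;0)\not\equiv0$. A local defining function of $S$ has an isolated zero on this line. By Hurwitz's theorem, for every $I$ near $I_0$ there is $\theta_1$ with $(I,\theta_1,0)\in S$. Take $I$ real with $\omega(I)$ rationally independent. Then $Q(I,\theta_1+t\omega(I);0)=0$ for all $t\in\Rset$, so $Q(I,\cdot\,;0)\equiv0$. By (K) such points $I$ accumulate at $I_0$, contrary to the hypothesis.
\end{proof}

We call a change of variables $(I,\theta)\mapsto(J,\theta)$ \emph{admissible} if it is analytic over the point considered and $J|_{\epsilon=0}$ is a local diffeomorphism of $I$ alone. Such a change preserves the form \eqref{eqn:sys} and condition (K). The next lemma is a variant of Ziglin's lemma \cite{Zi} and of Proposition~3.3 of \cite{MY}. It is important that the functions in it need not be first integrals.

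\begin{lem}\label{lem:str}
Let $f_1,\dots,f_k$ be Laurent over $I_0$. Suppose that, for $j=1,\dots,k$, the form $\Omega_j=df_1\wedge\dots\wedge df_j$ is nonzero and invariant, and $(\lc\Omega_j)(I_0)\ne0$. Then $k\le\ell$, and after an admissible change $\Omega_k=\epsilon^m\,dJ_1\wedge\dots\wedge dJ_k$ for some $m\in\Zset$.
\end{lem}

\begin{proof}
By induction we may assume that $\Omega_{k-1}=\epsilon^m\,dI_1\wedge\dots\wedge dI_{k-1}$. Let $d'$ be the differential in the remaining variables $I_k,\dots,I_\ell,\theta$, and let $e$ be the order of $d'f_k$ in $\epsilon$. Let $f_k^*(I_1,\dots,I_{k-1};\epsilon)$ be obtained from $f_k$ by freezing the remaining variables. Then $J_k=\epsilon^{-e}(f_k-f_k^*)$ is analytic over $I_0$, and
\[
\Omega_k=\epsilon^{m+e}\,dI_1\wedge\dots\wedge dI_{k-1}\wedge dJ_k.
\]
Put $J_k^0=J_k|_{\epsilon=0}$. By Lemma~\ref{lem:lc}, $d'J_k^0$ is independent of $\theta$, and by hypothesis it is nonzero at $I_0$. Since $\partial_\theta J_k^0$ has zero mean, it vanishes. Hence $\partial J_k^0/\partial I_i\ne0$ at $I_0$ for some $i$ with $k\le i\le\ell$. We replace $I_i$ by $J_k$ and reorder the variables.
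\end{proof}

For $Z_j$ and $G_j$ as in Definition~\ref{dfn:main}(i), put
\begin{equation}\label{eqn:tens}
\Lambda_0=Z_1\wedge\dots\wedge Z_p,\qquad
\Lambda_j=dG_1\wedge\dots\wedge dG_j,\quad j=1,\dots,s.
\end{equation}
These tensor fields are nonzero and invariant. The main step is the construction of a torus action.

\begin{lem}\label{lem:torus}
Suppose that all $Z_j$ and $G_j$ are Laurent over $I_0$ and that $(\lc\Lambda_j)(I_0)\ne0$ for $j=0,\dots,s$. Then there are vector fields
\[
V_l=\partial_{\theta_l}+O(\epsilon),\quad l=1,\dots,q,
\]
analytic over $I_0$ and with $2\pi$-periodic flows, which are linear combinations of $Z_1,\dots,Z_p$ and commute with each other and with all $Z_j$.
\end{lem}

\begin{proof}
\emph{Step 1: Definition of $V_l$.}
By Lemma~\ref{lem:str} applied to $G_1,\dots,G_s$, we may assume that $y=(I_1,\dots,I_s)$ is constant along all $Z_j$. We work over a small box $W_0\ni I_0$. The fields $Z_j$ have components only in the $p$ variables $I_{s+1},\dots,I_\ell,\theta$, and we let $d'$ be the differential in these variables. By the hypothesis on $\Lambda_0$, the determinant of these components is a power of $\epsilon$ times a nowhere vanishing function. So the one-forms $\beta_1,\dots,\beta_p$ dual to $Z_1,\dots,Z_p$ on the level sets of $y$ are Laurent over $W_0$. Since the $Z_j$ commute, $d'\beta_j=0$. Define
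\[
\Pi_{jl}(y;\epsilon)=\frac1{2\pi}\oint_{\theta_l\text{-circle}}\beta_j,\qquad
V_l=\sum_{j=1}^p\Pi_{jl}Z_j.
\]
The fields $V_l$ are Laurent over $W_0$ and commute with each other and with all $Z_j$. It suffices to prove the two remaining assertions over one point $I_*\in W_0$. Indeed, the identity theorem then extends them to $W_0$, when applied first to the Laurent coefficients of $V_l$ and then to its time-$2\pi$ map.

\emph{Step 2: New actions.}
Let $\rho\le q$ be the rank of the $p\times q$ matrix $\Pi$ over the field of fractions of the Laurent functions of $(y,\epsilon)$. Choose $p-\rho$ independent row vectors $c_i(y;\epsilon)$ with Laurent entries such that $c_i\Pi=0$. The form $\sum_jc_{ij}\beta_j$ has zero periods, so it equals $d'f_i$ for a single-valued Laurent function $f_i$. We have
\[
V_lf_i=0,\qquad X_\epsilon f_i=c_{i1}(y;\epsilon).
\]
Therefore the successive wedge products of the differentials of
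\[
I_1,\dots,I_s,f_1,\dots,f_{p-\rho}
\]
are invariant, and they are nonzero. Choose $I_*\in W_0$ at which their leading coefficients, and that of some nonzero $\rho\times\rho$ minor of $\Pi$, do not vanish. Lemma~\ref{lem:str} gives $s+p-\rho\le\ell$, so that $\rho=q$ and the list has exactly $\ell$ members. It also gives admissible coordinates $(J,\theta)$ over $I_*$ in which the full wedge product is a power of $\epsilon$ times $\Omega=dJ_1\wedge\dots\wedge dJ_\ell$. Thus $\Omega$ is invariant, $V_lJ=0$, and $\Omega\wedge dI_i=0$ for $i\le s$.

\emph{Step 3: New angles.}
The matrix $\Pi$ has a left inverse $C(y;\epsilon)$ that is Laurent over $I_*$. Comparing periods, we find single-valued Laurent functions $u_1,\dots,u_q$ with $\sum_jC_{ij}\beta_j=d'(\theta_i+u_i)$. Then $X_\epsilon(\theta_i+u_i)=C_{i1}(y;\epsilon)$. Hence
\begin{equation}\label{eqn:ang}
V_l(\theta_i+u_i)=\delta_{il},\qquad\Omega\wedge d(\theta_i+u_i)\text{ is invariant}.
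\end{equation}
We subtract from $u_i$ its mean over $\theta$ at fixed $J$, which does not affect \eqref{eqn:ang}. Suppose that $u_i$ is nonzero and has order $e\le0$ in $\epsilon$, and let $w=\lc u_i$. The form in \eqref{eqn:ang} has no terms of order less than $e$. Its coefficient of order $e$ is $\Omega\wedge dw$ if $e<0$, and $\Omega\wedge d(\theta_i+w)$ if $e=0$. By Lemma~\ref{lem:lc}, $\partial_\theta w$ is independent of $\theta$, and hence zero. As $w$ has zero mean, $w=0$, which is a contradiction.

So $u=O(\epsilon)$, and $(J,\theta+u)$ are coordinates over $I_*$ in which $V_l$ is the $l$th angular coordinate field. This proves both assertions over $I_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
(i) Let $Q$ be a common denominator of the $Z_j$ and $G_j$, with $Q=1$ in the analytic case. For each of $\lc Q$ and $\lc(Q^{2n}\Lambda_j)$, $j=0,\dots,s$, choose a Fourier coefficient that is not identically zero on $W$. Let $\Delta$ be the product of the squared norms of these coefficients.

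Let $\Delta(I_0)\ne0$. By Lemma~\ref{lem:mer}, all $Z_j$ and $G_j$ are Laurent over $I_0$. Since $\lc(Q^{2n}\Lambda_j)=(\lc Q)^{2n}\lc\Lambda_j$ there, Lemma~\ref{lem:torus} applies. Let $\varrho_\tau$, $\tau\in\Tset^q$, be the action generated by the $V_l$, and put
\[
(J,\phi)=x+\frac1{(2\pi)^q}\int_{\Tset^q}\bigl(\varrho_\tau(x)-x-(0,\tau)\bigr)\,d\tau.
\]
The integrand, computed on the universal cover, is $O(\epsilon)$ and periodic in $\tau$. In these coordinates $\varrho_\tau$ is the translation $\phi\mapsto\phi+\tau$. Since $X_\epsilon$ commutes with it, we obtain \eqref{eqn:av}. Thus $I_0\notin\Sigma$.

In the analytic case $\Delta^{-1}(0)$ is the union of the zero sets of the $\lc\Lambda_j$. In the coordinates just constructed, the $G_j$ depend only on $(J,\epsilon)$. Moreover $\Lambda_0=\Lambda'\wedge\partial_{\phi_1}\wedge\dots\wedge\partial_{\phi_q}$ for a multivector field $\Lambda'$ on the $J$-space, because the $V_l$ lie in the span of the $Z_j$ and commute with them. Invariance under \eqref{eqn:av} means that $\Lambda',\Lambda_1,\dots,\Lambda_s$ are preserved by $a\cdot\partial_J$. Hence their leading coefficients are tensor fields on the action space preserved by \eqref{eqn:av1}. These coefficients are unchanged by a transformation $\id+O(\epsilon)$, so by the identity theorem this description of the $\lc\Lambda_j$ holds on all of $W$. Their zero sets are therefore invariant.

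(ii) If $a\equiv0$ in \eqref{eqn:av}, take the functions $J_1,\dots,J_\ell$ and the fields $X_\epsilon,\partial_{\phi_2},\dots,\partial_{\phi_q}$, which are independent since $\omega_1\not\equiv0$. Otherwise write $a=\epsilon^m\tilde a$ with $\tilde a(\cdot\,;0)\not\equiv0$. Near a point where $\tilde a(J;0)\ne0$, the flow-box theorem gives $\ell-1$ independent first integrals of $\tilde a\cdot\partial_J$, analytic in $(J,\epsilon)$. Take these together with $X_\epsilon,\partial_{\phi_1},\dots,\partial_{\phi_q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Parts (i) and (ii) follow from Theorem~\ref{thm:crit}(i), since $\P\subset\Sigma$. In part (iii), the set $r\cdot\omega(I)=0$ is, near $I_0$, a smooth hypersurface contained in $\P$ and transverse to $\hat h_0$. The orbits through it fill an open set, so part (ii) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fix}}\label{sec:fix}
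We construct invariant tori of a modified system for complex Diophantine frequencies, depending holomorphically on $\epsilon$. Integrability at one value of $\epsilon$ forces them to extend holomorphically in the frequency, across the resonances in a small open set. The existence of this extension is an analytic condition on $\epsilon$.

Until the last paragraph of this subsection we assume that
\begin{equation}\label{eqn:lin}
I=(I',I'')\in\Rset^q\times\Rset^{\ell-q},\qquad\omega(I)=I'.
\end{equation}
Then $X^0(x)=Nx$ with $N(I',I'',\theta)=(0,0,I')$. Choose a small ball $O\subset\Cset^\ell$ centered in $W$, whose real part has compact closure in $W$. With $|r|=\sum|r_i|$, put
\begin{align*}
\K&=\{c\in O\mid|r\cdot c'|\ge\gamma|r|^{-2q-1}\text{ for all }r\ne0\},\\
\K_0&=\{c\in O\cap\Rset^\ell\mid|r\cdot c'|\ge4\gamma|r|^{-q}\text{ for all }r\ne0,\text{ and (B2) holds at }c\}.
\end{align*}
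We fix $\gamma>0$ so small that $\K_0$ has positive measure.

\begin{lem}\label{lem:hull}
Let $c_*\in\K_0$, and let $O_1\subset O$ be an open neighborhood of $c_*$. There is a ball $O_2\subset O_1$ centered at $c_*$ such that
\[
\sup_{O_2}|f|\le\sup_{\K\cap O_1}|f|
\]
for every holomorphic function $f$ on $O_1$.
\end{lem}

\begin{proof}
Fix a small $\rho_0\le1/4$ and choose $n_0$ with $\sum_{|r|>n_0}2|r|^{-q-1}<\rho_0$. Take $O_2$ so small that, for $c\in O_2$, the disc $\{c+z(c_*',0)\mid|z|\le\rho_0\}$ lies in $O_1$, and the numbers $t_r=|r\cdot c'|/|r\cdot c_*'|$ are at least $1/2$ for $0<|r|\le n_0$. Given $c\in O_2$, the choice of $n_0$ provides $\rho\in(0,\rho_0)$ with $|t_r-\rho|\ge|r|^{-q-1}$ for all $|r|>n_0$. For $|z|=\rho$ and every $r\ne0$ we get
\[
|r\cdot(c'+zc_*')|\ge|r\cdot c_*'|\,|t_r-\rho|\ge\gamma|r|^{-2q-1}.
\]
So $c$ is the center of a disc in $O_1$ with boundary in $\K$, and the maximum principle applies.
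\end{proof}

For $c\in\K$ let $\partial=c'\cdot\partial_\theta$. We look for $\zeta=(u,B,\mu,\Gamma)$, where $u(\theta)\in\Cset^n$ and $B(\theta)\in\Cset^{n\times n}$ are analytic on $\Tset^q$, and $\mu\in\Cset^n$ and $\Gamma\in\Cset^{n\times n}$ are constant. We require that $K=(c,\theta)+u$ and $A=\one+B$ satisfy
\begin{equation}\label{eqn:KAM}
\partial K=X_\epsilon(K)-\mu-\Gamma u,\qquad
\partial A=(\D X_\epsilon(K)-\Gamma)A-AN.
\end{equation}
Writing $\ad_N=[N,\cdot\,]$, we call $\zeta$ \emph{normalized} if
\[
\langle u\rangle\perp\ker N,\quad\langle B\rangle\perp\ker\ad_N,\quad
\mu\perp\im N,\quad\Gamma\perp\im\ad_N.
\]
The first condition says that the $I''$- and $\theta$-components of $u$ have zero mean. Let $P$ denote the orthogonal projection onto $\ker N$ or $\ker\ad_N$, as appropriate.

Let $\B$ be the Banach algebra of bounded functions on $\K\times\{\epsilon\in\Cset\mid|\epsilon|<\epsilon_0\}$ that are holomorphic in $\epsilon$ and uniformly Lipschitz in $c$. Its norm is the sum of the supremum and the Lipschitz constant. For Fourier series with entries in $\B$ or in $\Cset$, put $\|f\|_t=\sum_r\|\hat f_r\|e^{t|r|}$. The following version of Moser's theorem \cite{M67} is proved in Appendix~A.

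\begin{prop}\label{prop:KAM}
There are $\sigma,C>0$ such that, for all small $\epsilon_0$, Eq.~\eqref{eqn:KAM} has a normalized solution $\zeta(c,\epsilon)$ with entries in $\B$ and with the following properties.
\begin{enumerate}
\item[\rm(i)] $\|\zeta\|_\sigma\le C\epsilon_0$ and $\zeta(c,0)=0$.
\item[\rm(ii)] For each $c$, its Taylor series in $\epsilon$ is the only normalized formal solution that vanishes at $\epsilon=0$.
\item[\rm(iii)] For each $t\in(0,\sigma]$ there is $\eta_t>0$ such that, for any $(c,\epsilon)$, no other normalized solution lies within $\|\cdot\|_t$-distance $\eta_t$ of $\zeta(c,\epsilon)$.
\end{enumerate}
\end{prop}

By (ii), $\zeta$ commutes with complex conjugation of $(c,\theta,\epsilon)$. We fix $\epsilon_0$ so small that $A$ is close to $\one$ and that, for real $\epsilon$, the map $(c,\theta)\mapsto K(c,\theta)$ is a bi-Lipschitz embedding of $\K_0\times\Tset^q$ into $W\times\Tset^q$.

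We shall twice use the following construction. Suppose that $x=\Psi(J,\phi)$ is a chart in which $X_\epsilon=b(J)\cdot\partial_\phi$, and that $\Psi^\theta-\phi$ is periodic, where superscripts denote components. Shifting $\phi$ by a function of $J$, we arrange that $\langle\Psi^\theta-\phi\rangle=0$. Put
\begin{equation}\label{eqn:chi}
\chi(J)=\bigl(b(J),\langle\Psi^{I''}(J,\cdot)\rangle\bigr),\qquad
\Phi(c,\theta)=\Psi(\chi^{-1}(c),\theta),
\end{equation}
the latter where $\chi$ is locally invertible. Then $\partial\Phi=X_\epsilon(\Phi)$, and differentiation in $(c,\theta)$ gives $\partial\D\Phi=\D X_\epsilon(\Phi)\D\Phi-\D\Phi\,N$. So, for every constant matrix $S\in\ker\ad_N$,
\begin{equation}\label{eqn:sol}
K=\Phi(c,\cdot),\quad A=\D\Phi(c,\cdot)S,\quad\mu=0,\quad\Gamma=0
\end{equation}
solves \eqref{eqn:KAM}. This solution is normalized if $P(\langle\D\Phi(c,\cdot)\rangle S)=\one$.

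\begin{lem}\label{lem:real}
For $c\in\K_0$ we have $\mu=0$ and $\Gamma=0$. Hence, for real $\epsilon$, the torus $\T_c=K(c,\Tset^q)$ is invariant and carries a linear flow with frequency $c'$.
\end{lem}

\begin{proof}
In the formal coordinates $(J,\theta)$ given by (B2), $X_\epsilon=(J'+O(\epsilon))\cdot\partial_\theta$. Since $c'$ is Diophantine, $J'\cdot\partial_\theta$ is invertible on formal series with zero mean, by a Neumann series in $J'-c'$. So we can find, order by order in $\epsilon$, formal angles $\phi=\theta+O(\epsilon)$ with $X_\epsilon\phi=b(J;\epsilon)$. The construction above now works formally, because $\Psi$, $\chi$ and the linear map $S\mapsto P(\langle\D\Phi\rangle S)$ on $\ker\ad_N$ are all $\id+O(\epsilon)$. It gives a normalized formal solution with $\mu=0$ and $\Gamma=0$, and Proposition~\ref{prop:KAM}(ii) applies.
\end{proof}

\begin{lem}\label{lem:ext}
Let $\epsilon\in E$. Then some $c_*\in\K_0$ has a complex neighborhood $O_*\subset O$ such that, on $\K\cap O_*$, we have $\mu(\cdot,\epsilon)=0$ and $\Gamma(\cdot,\epsilon)=0$, and every $\hat u_r(\cdot,\epsilon)$ is the restriction of a holomorphic function on $O_*$.
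\end{lem}

\begin{proof}
\emph{Step 1: A regular torus.}
Let $Z_j$ and $G_j$ be as in Definition~\ref{dfn:B}. Call a point regular if they are all analytic near it and the two wedge products in \eqref{eqn:B} do not vanish at it. The nonregular points form a closed null set, invariant under the local flow. Since $K$ is bi-Lipschitz, Fubini's theorem shows that $\T_c$ contains a regular point for all $c$ in a subset $\K_1\subset\K_0$ of full measure. Every orbit on $\T_c$ is dense, so all points of these tori are regular. Choose $c_1\in\K_1$ such that each neighborhood of $c_1$ meets $\K_1$ in a set of positive measure.

\emph{Step 2: A chart near $\T_{c_1}$.}
The map $G=(G_1,\dots,G_s)$ is a submersion near $\T_{c_1}$ and is constant on each $\T_c$, $c\in\K_1$. Let $\beta_j$ be the closed one-forms dual to the $Z_j$ on its level sets. Let $2\pi\Pi_{jl}(y)$ be the integral of $\beta_j$ over a loop in $G^{-1}(y)$ close to the $l$th basic loop of $\T_{c_1}$. It is independent of the loop and analytic in $y$. The fields $V_l=\sum_j\Pi_{jl}(G)Z_j$ commute with each other and with $X_\epsilon$.

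For $c\in\K_1$ near $c_1$, the form $K(c,\cdot)^*\beta_j$ is invariant under a minimal linear flow. So it has constant coefficients and equals $\sum_l\Pi_{jl}\,d\theta_l$. This means that
\begin{equation}\label{eqn:VK}
\partial_{\theta_l}K(c,\cdot)=V_l(K(c,\cdot)).
\end{equation}
Hence, on the union of these tori, the time-$2\pi$ maps of the $V_l$ are the identity and $X_\epsilon\wedge V_1\wedge\dots\wedge V_q=0$. The union has positive measure, so both statements hold in a neighborhood of $\T_{c_1}$. Moving a transversal to $\T_{c_1}$ by the resulting torus action, we obtain an analytic chart $\Psi(J,\phi)$ around $\T_{c_1}$ in which $V_l=\partial_{\phi_l}$ and $X_\epsilon=b(J)\cdot\partial_\phi$.

Shift $\phi$ and define $\chi$ as in \eqref{eqn:chi}. For $c\in\K_1$ near $c_1$, Eq.~\eqref{eqn:VK} and the normalization of $u$ give $K(c,\cdot)=\Psi(J(c),\cdot)$ for some $J(c)$ with $\chi(J(c))=c$. By Sard's theorem one such $c$, say $c_*$, is a regular value of $\chi$. Inverting $\chi$ near $J(c_*)$, we obtain $\Phi$ with $\Phi(c_*,\cdot)=K(c_*,\cdot)$. It is holomorphic for complex $c$ near $c_*$ and $|\Imag\theta_l|<2t$, for some $t\in(0,\sigma]$.

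\emph{Step 3: Complex frequencies.}
The matrix $S_*=\D\Phi(c_*,\cdot)^{-1}A(c_*,\cdot)$ satisfies $\partial S_*=[N,S_*]$. As $\ad_N$ is nilpotent, $S_*$ is constant and commutes with $N$. For $c$ near $c_*$ the matrix $\D\Phi(c,\cdot)S_*$ is close to $A(c_*,\cdot)$, and hence to $\one$. So the linear equation
\[
P\bigl(\langle\D\Phi(c,\cdot)\rangle S_*S(c)\bigr)=\one,\qquad S(c)\in\ker\ad_N,
\]
has a unique solution, which is continuous in $c$ and equals $\one$ at $c_*$. Formula \eqref{eqn:sol} with $S=S_*S(c)$ is then a normalized solution that tends to $\zeta(c_*,\epsilon)$ in $\|\cdot\|_t$ as $c\to c_*$. So does $\zeta(c,\epsilon)$, by Proposition~\ref{prop:KAM}(i). By Proposition~\ref{prop:KAM}(iii) the two coincide for $c\in\K$ near $c_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Suppose that \eqref{eqn:lin} holds and $E$ is uncountable. The neighborhoods in Lemma~\ref{lem:ext} may be taken from a countable base. So one open set $O_1$, which meets $\K_0$, serves for all $\epsilon$ in an uncountable set $E_1\subset E$. This set has an accumulation point in $(-\epsilon_0,\epsilon_0)$. Hence $\mu$ and $\Gamma$ vanish for all $c\in\K\cap O_1$ and $|\epsilon|<\epsilon_0$.

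Let $\mathscr{L}$ be the Banach space of bounded functions on $\K\cap O_1$. Let $\mathscr{H}$ be the closure of the subspace of those that extend holomorphically to $O_1$. By Cauchy's estimates, $\epsilon\mapsto\hat u_r(\cdot,\epsilon)$ is a holomorphic map into $\mathscr{L}$. Its projection to $\mathscr{L}/\mathscr{H}$ vanishes on $E_1$, and therefore identically. By Lemma~\ref{lem:hull}, there is a linear operator of norm at most one from $\mathscr{H}$ to the bounded holomorphic functions on a ball $O_2$ centered in $\K_0\cap O_1$, which preserves the values on $\K\cap O_2$. Applying it to each $\hat u_r$, we extend $u$ to a holomorphic function of
\[
c\in O_2,\qquad|\Imag\theta_l|<\sigma,\qquad|\epsilon|<\epsilon_0.
\]
By Lemma~\ref{lem:hull} again, a holomorphic function on $O_2$ that vanishes on $\K\cap O_2$ is zero. So the extension is real for real arguments, vanishes at $\epsilon=0$, and satisfies $\partial K=X_\epsilon(K)$. Thus $K=\id+O(\epsilon)$ is analytic over a point of $W$ and conjugates $X^0$ to $X_\epsilon$.

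Finally we remove assumption \eqref{eqn:lin}. Introduce a new constant action $\lambda\in(1,2)$ and consider the field $\lambda X_\epsilon$ in the variables $(\lambda,I,\theta)$. It satisfies (B2), and it is integrable whenever $X_\epsilon$ is, with the additional first integral $\lambda$. By (B1) its frequency map $\lambda\omega(I)$ is a submersion on a dense open set. So \eqref{eqn:lin} holds in suitable action variables on a subdomain of $(1,2)\times W$, and we take the corresponding $\epsilon_0$. If $E$ is uncountable, we obtain analytic coordinates $(\tilde\lambda,J,\phi)=(\lambda,I,\theta)+O(\epsilon)$ with
\[
X_\epsilon\tilde\lambda=0,\qquad X_\epsilon J=0,\qquad\lambda X_\epsilon\phi=\tilde\lambda\,\omega(J).
\]
Fix $\lambda$. In the coordinates $(J,\phi)$ we have $X_\epsilon=\lambda^{-1}\tilde\lambda\,\omega(J)\cdot\partial_\phi$, and hence $\omega(J)\cdot\partial_\phi\tilde\lambda=0$. By (K), $\tilde\lambda$ is independent of $\phi$, so \eqref{eqn:sys} is averageable at a point of $W$. The last assertion follows because $\Sigma$ is closed and contains $\P$.
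\end{proof}

\section{Consequences for Hamiltonian Systems}

In this section we verify (B2) and state Theorem~\ref{thm:fix} for analytic Hamiltonians
\begin{equation}\label{eqn:H}
H_\epsilon=H_0(I)+\epsilon H_1(I,\theta;\epsilon),\quad(I,\theta)\in U\times\Tset^q,\quad\ell=q,
\end{equation}
in canonical coordinates, so that $\omega=\D H_0$.

\begin{lem}\label{lem:B2}
Under (B1), assumption (B2) holds if \eqref{eqn:sys} is given by \eqref{eqn:H}, or by a time-periodic Hamiltonian of that form with time regarded as an angle. It also holds if \eqref{eqn:sys} is reversible, i.e., $h$ is odd and $g$ is even in $\theta$.
\end{lem}

\begin{proof}
Since $(\lambda,I)\mapsto\lambda\omega(I)$ is a submersion almost everywhere, $\omega(c)$ is Diophantine for almost every $c$. At such a point $X^0$ is invertible on the elements of $\F_c$ with zero mean.

In the Hamiltonian case, the time-one map of a formal Hamiltonian $\epsilon^jS_j$ therefore removes the $\theta$-dependence of $H_\epsilon$ at order $\epsilon^j$, successively for $j=1,2,\dots$. The new actions are the required first integrals. In the time-periodic case we add an action conjugate to time and note that the $S_j$ do not involve it.

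In the reversible case write $X_\epsilon=\sum\epsilon^iX^i$. Each $X^i$ maps even functions to odd ones. So the equations $X^0J^j=-\sum_{i=1}^jX^iJ^{j-i}$, with $J^0=I$, have even solutions, and we take $J=\sum\epsilon^jJ^j$.
\end{proof}

The following is a fixed-parameter counterpart of Corollary~2.3 of \cite{MY}.

\begin{thm}\label{thm:H}
Suppose that \eqref{eqn:H} satisfies (B1) and that $\P$ is dense in a domain $W$ with compact closure in $U$. Then, for all but countably many $\epsilon$ near $0$, the system does not have $q$ functionally independent meromorphic first integrals on $W\times\Tset^q$, whether in involution or not.
\end{thm}

\begin{proof}
Lemma~\ref{lem:real}, applied to $\lambda X_\epsilon$, gives quasiperiodic invariant $q$-tori of $X_\epsilon$ in $W\times\Tset^q$ whose union is not a null set. The pull-back of the symplectic form to such a torus is constant and exact, so the torus is Lagrangian. First integrals are constant on almost all of these tori. Hence their Poisson brackets vanish there, and therefore identically. If there are $q$ independent ones, then $H_\epsilon$ is functionally dependent on them and can replace one of them. So $\epsilon\in E$, and Theorem~\ref{thm:fix} applies.
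\end{proof}

\begin{rmk}
For $q=2$ this is the full conclusion of Poincar\'e's theorem for individual systems: there is no first integral independent of $H_\epsilon$. For $q\ge3$ we do not exclude an incomplete set of additional first integrals.
\end{rmk}

\section{Relationship with the Subharmonic Melnikov Method}

Consider an analytic system
\begin{equation}\label{eqn:mel}
\dot x=X_H(x)+\epsilon f(x,\varphi),\quad\dot\varphi=\nu,\quad(x,\varphi)\in\Rset^2\times\Tset^1,
\end{equation}
where $X_H$ is the Hamiltonian vector field of $H(x)$ and $\nu>0$. Suppose that $X_H$ has an annulus of periodic orbits $x^I(t)$, parametrized by the energy $I=H$, with nonconstant period. There \eqref{eqn:mel} has the form \eqref{eqn:sys} with $\ell=1$ and $q=2$, and (B1) holds. When $x^I(t)$ and the forcing have a common period $T^I$, the subharmonic Melnikov function is
\[
M^I(\varphi)=\int_0^{T^I}\D H(x^I(t))\cdot f(x^I(t),\nu t+\varphi)\,dt.
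\]
It equals $\I^I(0,\varphi)$, as observed in Section~5 of \cite{MY}.

\begin{thm}\label{thm:mel}\
\begin{enumerate}
\item[\rm(i)] If one function $M^{I_0}$ is nonconstant and has nonzero mean, then \eqref{eqn:mel} is not analytically integrable over any neighborhood of $I_0$.
\item[\rm(ii)] Suppose that $f$ is Hamiltonian and $M^I$ is nonconstant for a set of $I$ dense in an interval. Then, for all but countably many $\epsilon$ near $0$, the system \eqref{eqn:mel} is not meromorphically integrable on the corresponding region.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eqn:I}, the mean of $M^I$ is $T^I\hat h_0(I)$, and $I\in\P$ if $M^I$ is nonconstant. In part (i) the orbit of \eqref{eqn:av1} through $I_0$ is an open interval, so Theorem~\ref{thm:obs}(ii) applies. Part (ii) follows from Lemma~\ref{lem:B2} and Theorem~\ref{thm:fix}.
\end{proof}

\section{Examples}

We return to two systems from \cite{MY} and then show that Theorem~\ref{thm:fix} is sharp.

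\subsection{Second-order Kuramoto model}
Consider
\begin{equation}\label{eqn:kur}
\dot I_j=\epsilon\Bigl(-\delta I_j+\Omega_j+\alpha\sum_{i=1}^\ell\sin(\theta_j-\theta_i)\Bigr),\quad
\dot\theta_j=I_j,\quad j=1,\dots,\ell,
\end{equation}
with constants $\delta$, $\Omega_j$ and $\alpha\ne0$. There are only finitely many harmonics, so Theorem~\ref{thm:MY} does not apply.

\begin{prop}
If $\Omega_i\ne\Omega_j$, then \eqref{eqn:kur} is not analytically integrable over any domain that meets the hyperplane $I_i=I_j$.
\end{prop}

\begin{proof}
Let $r$ be the difference of the $i$th and $j$th unit vectors. On the hyperplane, \eqref{eqn:res} holds and $r\cdot\D\omega\,\hat h_0=\Omega_i-\Omega_j$. So Theorem~\ref{thm:obs}(iii) applies.
\end{proof}

\subsection{Duffing oscillator without homoclinic orbits}
Consider
\begin{equation}\label{eqn:duf}
\dot x_1=x_2,\quad\dot x_2=-x_1-x_1^3+\epsilon(\beta\cos\varphi-\delta x_2),\quad\dot\varphi=\nu,
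\end{equation}
with $\beta,\delta\ne0$. Remark~6.7(i) of \cite{MY} leaves open whether it is integrable with $p=3$. The unperturbed periods fill the interval $(0,2\pi)$, so the following answers this question for $\nu>1$.

\begin{prop}
Let $m<\nu$ be an odd positive integer, and let $I_0$ be the energy of the unperturbed orbit with period $2\pi m/\nu$. Then \eqref{eqn:duf} is not analytically integrable over any neighborhood of $I_0$, for any $p$.
\end{prop}

\begin{proof}
By Section~6.3 of \cite{MY}, $M^{I_0}(\varphi)=-\delta c_1+\beta c_2\sin\varphi$ with $c_1,c_2\ne0$. So Theorem~\ref{thm:mel}(i) applies.
\end{proof}

\subsection{Sharpness of Theorem~\ref{thm:fix}}
In the following proposition $U=\Rset^\ell$, and ``integrable'' means analytically integrable on the whole phase space. By Theorem~\ref{thm:obs}(i), none of the four families is meromorphically integrable over $U$.

\begin{prop}\label{prop:sharp}\
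\begin{enumerate}
\item[\rm(i)] For any nonzero real numbers $\epsilon_1,\epsilon_2,\dots$, there is a Hamiltonian $H_0(I)+\epsilon H_1(I,\theta)$ satisfying (B1) and (B2), with $\P$ dense, that is integrable for every $\epsilon=\epsilon_i$.
\item[\rm(ii)] There is a Hamiltonian \eqref{eqn:H} satisfying (B1) and (B2), with $\P$ a key set, that is integrable for every $\epsilon$.
\item[\rm(iii)] There is a Hamiltonian \eqref{eqn:H} satisfying (B2), with $\P$ dense and the components of $\omega$ linearly independent over $\Rset$, that is integrable for every $\epsilon$.
\item[\rm(iv)] There is a system \eqref{eqn:sys} satisfying (B1), with $\P$ dense, that is integrable for every $\epsilon$.
\end{enumerate}
\end{prop}

Thus the exceptional set can be dense, and density of $\P$ in a domain cannot be weakened to the key set condition. Moreover, (B1) cannot be weakened to R\"ussmann's nondegeneracy condition, and (B2) cannot be omitted.

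\begin{proof}
Let $j_k/m_k$, $k\ge1$, enumerate $\Qset$ in lowest terms with $m_k>0$. Below, $\delta_k>0$ decreases sufficiently fast. For parts (i)--(iii) we take actions $I=(y,z)\in\Rset^{q-1}\times\Rset$, conjugate angles $(\vartheta,\psi)$, and
\[
H_\epsilon=y\cdot\nu(z;\epsilon)+\epsilon\sum_kv_k(z)\cos(r_k\cdot\vartheta),\qquad
S=\epsilon\sum_k\frac{v_k(z)\sin(r_k\cdot\vartheta)}{r_k\cdot\nu(z;\epsilon)}.
\]
By \eqref{eqn:res}, $\P$ contains the points where $r_k\cdot\nu(z;0)=0$ and $v_k(z)\ne0$ for some $k$. Suppose that, for a given $\epsilon$, the product $Q(z)S$ is analytic for some nonzero polynomial $Q$. Then $z$ and the components of $Q(z)(y+\partial_\vartheta S)$ are analytic, independent and in involution. Since $H_\epsilon=\nu\cdot(y+\partial_\vartheta S)$, the system is Liouville-integrable.

(i) Let $\nu=(z+\epsilon,1)$, $r_k=(m_k,-j_k)$ and
\[
v_k(z)=\delta_k\prod_{i\le k}\Bigl(z+\epsilon_i-\frac{j_k}{m_k}\Bigr).
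\]
Then $\omega=(z,1,y_1)$ satisfies (B1), so (B2) holds, and $\P$ contains all points with $z\in\Qset$. For $\epsilon=\epsilon_i$ and $k\ge i$, the polynomial $r_k\cdot\nu$ divides $v_k$. Choose $\delta_k$ so that $v_k$ and these $k$ quotients are at most $2^{-k}e^{-k|r_k|}$ in modulus for complex $|z|\le k$. Then $H_\epsilon$ is entire, and for $\epsilon=\epsilon_i$ so is the part $k\ge i$ of $S$. The finitely many remaining denominators give $Q$.

(ii) Let $\nu=(z^2+\epsilon^2,1)$, $r_k=(k,-1)$ and $v_k=\delta_k$. Then $\omega=(z^2,1,2y_1z)$ satisfies (B1), so (B2) holds. The set $\P$ contains the hyperplanes $z=k^{-1/2}$, so it is a key set. For $\epsilon\ne0$ and all large $k$, we have $|r_k\cdot\nu|\ge1$ on the strip $|\Imag z|<|\epsilon|/2$. Again finitely many denominators remain.

(iii) Let $\nu=(z^2+\epsilon^2,z,1)$, $r_k=(m_k^2,-2m_kj_k,j_k^2)$ and $v_k=\delta_k$. Then $\omega=(z^2,z,1,2y_1z+y_2)$ and
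\[
r_k\cdot\nu=(m_kz-j_k)^2+m_k^2\epsilon^2.
\]
So $\P$ contains all points with $z\in\Qset$. For $\epsilon\ne0$ we have $|r_k\cdot\nu|\ge3\epsilon^2/4$ on $|\Imag z|<|\epsilon|/2$, and $S$ itself is analytic. Expanding $y+\partial_\vartheta S$ formally at points with $z$ Diophantine gives (B2).

(iv) Take
\[
\dot I=\epsilon\Bigl(1+\sum_k\delta_k\cos(m_k\theta_1-j_k\theta_2)\Bigr),\quad\dot\theta=(I,1),
\]
with $\sum\delta_k<1$. Then (B1) holds and $\P\supset\Qset$. For $\epsilon\ne0$ every orbit crosses $I=0$ exactly once, transversally. So the flow defines an analytic diffeomorphism of $\Rset\times\Tset^2$ that carries the first coordinate field to $X_\epsilon$, and the system is integrable with $p=3$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:KAM}}

We use Newton's method with an approximate inverse, in the manner of \cite{M67,Ze}. The constants $C$ do not depend on $\epsilon_0$. Put $f(u)=(X_\epsilon-X^0)((c,\theta)+u)$. Since $O$ is small, Cauchy's estimates give $\sigma,\rho>0$ such that the Taylor series $f=\sum_jf_ju^j$ satisfies $\sum_j\|f_j\|_{2\sigma}\rho^{|j|}\le C\epsilon_0$. The norms $\|\cdot\|_t$ are submultiplicative. So, if $0\le t\le2\sigma$ and $\|u\|_t\le\rho/2$, then $f(u)$ and its first three derivatives have $\|\cdot\|_t$-norm at most $C\epsilon_0$.

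Equation \eqref{eqn:KAM} reads $F(\zeta)=0$, where $F=(F_1,F_2)$ and
\[
F_1=\partial u-Nu-f(u)+\mu+\Gamma u,\qquad
F_2=\partial B-[N,B]-(\D f(u)-\Gamma)A.
\]
Write an increment of $\zeta$ as $\tilde\zeta=(A\xi,A\Xi,\tilde\mu,\tilde\Gamma)$ and define
\[
L_\zeta\tilde\zeta=\Bigl(A(\partial\xi-N\xi)+\tilde\mu+\tilde\Gamma u,\ \
A(\partial\Xi-[N,\Xi])+\bigl(\tilde\Gamma-\D^2f(u)[A\xi]\bigr)A\Bigr).
\]
From $\partial A-(N+\D f(u)-\Gamma)A=F_2-AN$ we get
\[
\D F(\zeta)\tilde\zeta=L_\zeta\tilde\zeta+(F_2\xi,F_2\Xi).
\]
As $\partial$ enters $F$ linearly, it follows that, for small $\|\zeta\|_t$ and $\|\tilde\zeta\|_t$,
\begin{equation}\label{eqn:quad}
\|F(\zeta+\tilde\zeta)-F(\zeta)-L_\zeta\tilde\zeta\|_t
\le C\bigl(\|F(\zeta)\|_t+\|\tilde\zeta\|_t\bigr)\|\tilde\zeta\|_t.
\end{equation}

\begin{lem}\label{lem:lin}
There are $\eta,\kappa,C>0$ with the following property. Let $\epsilon_0\le\eta$, $\sigma\le\bar\sigma\le2\sigma$, $\|\zeta\|_{\bar\sigma}\le\eta$ and $0\le t'<t\le\bar\sigma$. If $\|R\|_t<\infty$, then $L_\zeta\tilde\zeta=R$ has a unique normalized analytic solution, and
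\[
\|\tilde\zeta\|_{t'}\le C(t-t')^{-\kappa}\|R\|_t.
\]
This holds for entries in $\B$, and also for entries in $\Cset$ at any fixed $(c,\epsilon)$.
\end{lem}

\begin{proof}
The equation is the triangular system
\begin{align*}
\partial\xi-N\xi&=A^{-1}(R_1-\tilde\mu-\tilde\Gamma u),\\
\partial\Xi-[N,\Xi]&=A^{-1}\bigl(R_2-(\tilde\Gamma-\D^2f(u)[A\xi])A\bigr).
\end{align*}
For $r\ne0$ the norm of $(r\cdot c')^{-1}$ in $\B$ is at most $C|r|^{4q+3}$. Since $N^2=0$ and $\ad_N^3=0$, the inverses of $ir\cdot c'-N$ and $ir\cdot c'-\ad_N$ are finite Neumann sums, with norms bounded by a power of $|r|$. So the nonzero Fourier modes of the system determine $\xi$, and then $\Xi$, as linear functions of $R$ and
\[
z=(\langle\xi\rangle,\langle\Xi\rangle,\tilde\mu,\tilde\Gamma).
\]
For some $\kappa_0$ they satisfy $\|(\xi,\Xi)\|_{t'}\le C(t-t')^{-\kappa_0}(\|R\|_t+\|z\|)$. When $R=0$, the right-hand sides differ from the constants $-\tilde\mu$ and $-\tilde\Gamma$ by at most $C\eta\|z\|$ in $\|\cdot\|_{\sigma/2}$. In that case the nonzero modes of $(\xi,\Xi)$ therefore have $\|\cdot\|_0$-norm at most $C\eta\|z\|$.

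What remains are the means of the two equations and the conditions $P\langle A\xi\rangle=0$ and $P\langle A\Xi\rangle=0$. They form a linear system
\[
\bigl(\tilde\mu-N\langle\xi\rangle,\ \tilde\Gamma-[N,\langle\Xi\rangle],\ P\langle\xi\rangle,\ P\langle\Xi\rangle\bigr)=T_1z+T_2R,
\]
with $\|T_1z\|\le C\eta\|z\|$ and $\|T_2R\|\le Ct^{-\kappa_0}\|R\|_t$. Since $\tilde\mu\perp\im N$ and $\tilde\Gamma\perp\im\ad_N$, the left-hand side is a constant isomorphism onto $\Cset^n\times\Cset^{n\times n}\times\ker N\times\ker\ad_N$, applied to $z$. For small $\eta$ there is thus a unique solution, and $\|z\|\le Ct^{-\kappa_0}\|R\|_t$. We take $\kappa=2\kappa_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:KAM}]
Let $\sigma_j=(1+2^{-j})\sigma$, $\zeta_0=0$ and $\zeta_{j+1}=\zeta_j+\tilde\zeta_j$, where $\tilde\zeta_j$ is the normalized solution of $L_{\zeta_j}\tilde\zeta_j=-F(\zeta_j)$. Put $e_j=\|F(\zeta_j)\|_{\sigma_j}$, so that $e_0\le C\epsilon_0$. As long as the iterates have norm at most $\eta$, Lemma~\ref{lem:lin} and \eqref{eqn:quad} give
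\[
\|\tilde\zeta_j\|_{\sigma_{j+1}}\le C2^{\kappa j}e_j,\qquad e_{j+1}\le C_14^{\kappa j}e_j^2.
\]
So $d_j=C_14^{\kappa(j+1)}e_j$ satisfies $d_{j+1}\le d_j^2$. For small $\epsilon_0$ we obtain by induction $\sum_j\|\tilde\zeta_j\|_{\sigma_{j+1}}\le C\epsilon_0\le\eta$. Hence the iteration continues indefinitely and converges in $\|\cdot\|_\sigma$ to a normalized solution. At $\epsilon=0$ we have $F(0)=0$, so all iterates vanish there. This proves (i).

Since $f=O(\epsilon)$, the coefficient of $\epsilon^j$ in a formal solution satisfies a linear equation whose right-hand side involves only lower coefficients. Its operator is $L_\zeta$ at $\zeta=0$ and $\epsilon=0$. So (ii) follows from the uniqueness in Lemma~\ref{lem:lin}.

Finally fix $(c,\epsilon)$, and let $\zeta+\tilde\zeta$ be another normalized solution with $\|\tilde\zeta\|_t$ small. Lemma~\ref{lem:lin}, Eq.~\eqref{eqn:quad} and the Cauchy--Schwarz inequality give
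\[
\|\tilde\zeta\|_0\le Ct^{-\kappa}\|L_\zeta\tilde\zeta\|_{t/2}
\le Ct^{-\kappa}\|\tilde\zeta\|_{t/2}^2
\le Ct^{-\kappa}\|\tilde\zeta\|_t\,\|\tilde\zeta\|_0.
\]
Hence $\tilde\zeta=0$ if $Ct^{-\kappa}\|\tilde\zeta\|_t<1$, which proves (iii).
\end{proof}

\end{document}
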